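# A short proof that all equilibria of a zero-sum game can be found with few queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maiti, Boczar, Jamieson and Ratliff proved that all Nash equilibria of an $n\times n$ zero-sum game can be found, with probability $1-\delta$, by querying $O(nk^5\log n\log(n/\delta))$ payoffs. Here $k$ bounds the numbers of rows and of columns used by equilibria. We give a short proof that uses only the minimax theorem and Farkas' lemma. We define a directed graph on the possible pairs of supports, in which the true pair is the source, and find the source by random pivoting. The proof also improves the bound to $O(nk^2\log n+nk\log(1/\delta))$.

## 1. Introduction

Let $n\ge2$, and let $A\in\mathbb R^{n\times n}$ be an unknown payoff matrix. A query reveals one entry. Write $[n]=\{1,\dots,n\}$, and let $\Delta$ be the set of probability vectors in $\mathbb R^n$. Vector inequalities are coordinatewise, and logarithms are to base 2.

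By the minimax theorem [11], the game has a value
$$v_\star=\max_{x\in\Delta}\min_{j}\,(x^\top A)_j=\min_{y\in\Delta}\max_i\,(Ay)_i ,$$
and its set of Nash equilibria is $\mathcal X_\star\times\mathcal Y_\star$, where
$$\mathcal X_\star=\{x\in\Delta: x^\top A\ge v_\star\mathbf 1^\top\},\qquad \mathcal Y_\star=\{y\in\Delta: Ay\le v_\star\mathbf 1\}.$$
Put
$$I_\star=\bigcup_{x\in\mathcal X_\star}\operatorname{supp}x,\qquad J_\star=\bigcup_{y\in\mathcal Y_\star}\operatorname{supp}y,\qquad k=\max\{|I_\star|,|J_\star|\}.$$

### Previous results

The main theorem of Maiti, Boczar, Jamieson and Ratliff [7] gives a randomized algorithm that is not told $k$ and, with probability at least $1-\delta$, returns $\mathcal X_\star\times\mathcal Y_\star$ after
$$O\big(nk^5\log n\,\log(n/\delta)\big)$$
queries. They also prove a lower bound of $\Omega(nk)$. I know of no other proof of their theorem, and of no better upper bound for general matrices.

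Special cases were known earlier. The case $k=1$ is that of a strict saddle point, which Bienstock et al. [2] find deterministically with $O(n)$ queries. Running time $O(n)$ was later achieved with randomization by Dallant et al. [5], and deterministically by Dallant [4]. For $0/1$ matrices with a unique equilibrium, Auger et al. [1] use $O(k^{4k}n\log n)$ queries.

### What is new

We give a much shorter proof of the following stronger statement.

**Theorem.** *There is a randomized algorithm that, given only $n$ and query access to an arbitrary $A\in\mathbb R^{n\times n}$, always terminates and returns $\mathcal X_\star\times\mathcal Y_\star$. For every $\delta\in(0,1)$, with probability at least $1-\delta$ it makes at most*
$$8nk\,\big\lceil 4k\log n+\log(1/\delta)\big\rceil$$
*queries.*

This bound is $O(nk^2\log(n/\delta))$. It therefore implies the main theorem of [7], with a factor $k^3\log n$ to spare. The output is an explicit system of linear constraints defining $\mathcal X_\star\times\mathcal Y_\star$.

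The new ingredient is the relation defined in Section 2, which compares two guesses for $(I_\star,J_\star)$ without knowledge of $v_\star$. Apart from the minimax theorem, the only result we quote is the following.

**Farkas' lemma** [10, §7.3]. *For a real matrix $M$ and vector $b$, the system $Mw\le b$, $w\ge0$ has a solution if and only if $z^\top b\ge0$ for every $z\ge0$ with $z^\top M\ge0$.*

## 2. Comparing two guesses

A *pair* is an ordered pair $(I,J)$ of nonempty subsets of $[n]$. Its *size* is $\max\{|I|,|J|\}$. To *read* it is to query all entries of the rows in $I$ and of the columns in $J$. Reading a pair of size at most $s$ costs at most $2ns$ queries. We are looking for the pair $P_\star=(I_\star,J_\star)$.

**Definition.** Write $(I,J)\to(I',J')$ if there are $x,y\in\Delta$ and $v\in\mathbb R$ such that $\operatorname{supp}x=I$, $\operatorname{supp}y=J$, and
$$
\begin{aligned}
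(Ay)_i&\le v &&\text{for all } i\in I', \text{ strictly if } i\notin I,\\
(x^\top A)_j&\ge v &&\text{for all } j\in J', \text{ strictly if } j\notin J.
\end{aligned}
\tag{1}
$$
We call $(x,y,v)$ a *witness*.

Informally, the guess $(I,J)$ survives a test against the rows $I'$ and the columns $J'$.

**Lemma.** *For all pairs $P$ and $Q$:*

* **(a)** *After reading either $P$ or $Q$, we can decide whether $P\to Q$.*
* **(b)** *If $P\to Q$ and $Q\to P$, then $P=Q$.*
* **(c)** *$P_\star\to Q$.*

*Proof.* Write $P=(I,J)$ and $Q=(I',J')$.

(a) Condition (1) involves only the entries of $A$ in $I'\times J$ and $I\times J'$. Reading either pair reveals both blocks.

(b) Let $(x,y,v)$ witness $P\to Q$, and let $(x',y',v')$ witness $Q\to P$. Average the first line of (1) with weights $x'$ and the second with weights $y'$. These vectors have supports exactly $I'$ and $J'$, so
$$x'^\top Ay\le v\le x^\top Ay',$$
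with equality throughout only if $I'\subseteq I$ and $J'\subseteq J$. Exchanging the roles of $P$ and $Q$ gives
$$x^\top Ay'\le v'\le x'^\top Ay,$$
with equality throughout only if $I\subseteq I'$ and $J\subseteq J'$. Together the two chains force equality everywhere. Hence $P=Q$.

(c) Subtracting a constant from every entry of $A$ changes neither the equilibria nor the relation $\to$, so assume $v_\star=0$.

Fix $i\notin I_\star$. Every $z\ge0$ with $z^\top A\ge0$ is a nonnegative multiple of a member of $\mathcal X_\star$, and so has $z_i=0$. By Farkas' lemma there is $w^{(i)}\ge0$ with $Aw^{(i)}\le-e_i$, where $e_i$ is the $i$th unit vector. Also, for each $j\in J_\star$, choose $y^{(j)}\in\mathcal Y_\star$ whose $j$th coordinate is positive. Rescale the nonzero vector
$$\sum_{i\notin I_\star}w^{(i)}+\sum_{j\in J_\star}y^{(j)}$$
to obtain $y\in\Delta$. Then $(Ay)_i\le0$ for all $i$, strictly if $i\notin I_\star$. In particular $y\in\mathcal Y_\star$, so its support, which contains $J_\star$, equals $J_\star$.

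The same argument applied to $-A^\top$ gives $x\in\Delta$ with support $I_\star$ such that $(x^\top A)_j\ge0$ for all $j$, strictly if $j\notin J_\star$. Thus $(x,y,0)$ witnesses $P_\star\to Q$. ∎

## 3. Proof of the theorem

**Algorithm.** Run the following *phase* for $s=1,2,4,8,\dots$.

> Let $L$ be the set of all pairs of size at most $s$. While $L\ne\emptyset$, perform a *round*:
>
> 1. Choose $Q=(I,J)$ uniformly at random from $L$ and read it.
> 2. If $Q\to([n],[n])$, take the number $v$ from a witness, stop, and return
> $$\{x\in\Delta:\operatorname{supp}x\subseteq I,\ x^\top A\ge v\mathbf 1^\top\}\times\{y\in\Delta:\operatorname{supp}y\subseteq J,\ Ay\le v\mathbf 1\}.$$
> 3. Otherwise replace $L$ by $\{P\in L: P\ne Q,\ P\to Q\}$.

By (a), the tests in steps 2 and 3 need no further queries. The output also involves only the rows and columns just read.

**Correctness.** Suppose the algorithm stops at $Q$ with witness $(x,y,v)$. The same witness shows $Q\to P_\star$, so $Q=P_\star$ by (b) and (c). Moreover,
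$$v\le\min_j(x^\top A)_j\le v_\star\le\max_i(Ay)_i\le v,$$
so $v=v_\star$. The output is therefore exactly $\mathcal X_\star\times\mathcal Y_\star$.

**Termination.** Every phase is finite, since step 3 removes $Q$ from $L$. By (c), the algorithm stops if it chooses $P_\star$, and step 3 never removes $P_\star$. So the algorithm stops during the first phase with $s\ge k$. In particular, every phase that is run has $s<2k$.

**Number of queries.** Suppose a round starts with $|L|=m$. By (b), at most $\binom m2$ ordered choices of distinct $P,Q\in L$ satisfy $P\to Q$. Since $Q$ is uniform, the expected size of $L$ after the round is at most
$$\frac1m\binom m2<\frac m2 .$$
Here we regard $L$ as empty once the phase has ended or the algorithm has stopped.

There are at most $n^s$ nonempty subsets of $[n]$ with at most $s$ elements, so phase $s$ starts with $|L|\le n^{2s}$. After $t$ rounds, therefore, $\mathbb E|L|\le n^{2s}2^{-t}$. By Markov's inequality, the phase lasts more than $t$ rounds with probability at most $n^{2s}2^{-t}$.

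Take $t=\lceil4k\log n+\log(1/\delta)\rceil$. Summing over the powers of two $s<2k$, the probability that some phase lasts more than $t$ rounds is at most
$$2^{-t}\sum_s n^{2s}\le 2^{-t}n^{4k}\le\delta .$$
If no phase does, the number of queries is at most $\sum_s 2ns\,t\le 8nkt$. ∎

## 4. Comparison and credit

**What the proof avoids.** The proof in [7] guesses $|I_\star|$ and $|J_\star|$ and forms the matrix of values of all subgames of those dimensions. It then proceeds in four steps:

1. A sampling and median-elimination procedure produces a list of numbers containing $v_\star$.
2. This list is used to perturb the large matrix, and a case analysis shows that the result has a strict saddle point.
3. The elimination procedure is run again, with a second analysis, to find that saddle point.
4. A separate verification lemma recognizes the correct answer.

The proof above has no matrix of subgame values, no search for $v_\star$, and no perturbation. Each guess supplies its own number $v$, and that number drops out of the comparison in (b). This one comparison yields both the halving of $L$ and the soundness of the stopping rule.

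**What is borrowed.** Searching over pairs of supports while reading whole rows and columns is an idea from [7], as is the use of strict complementarity to single out the true pair. Part (c) of the lemma is the classical strict complementarity theorem [3, 6]. It is quoted in [7], and we have included its standard derivation from Farkas' lemma. The computation in (b) adapts the usual exchange argument showing that two saddle points have the same value. Choosing a random vertex and keeping its in-neighbours is a standard technique for tournaments, used for example to find kings in [8] and [9, Appendix A.3].

**Computation.** The theorem, like that of [7], counts only queries, but every step of the algorithm is explicit. Each test $P\to Q$ asks whether a system of linear constraints in $(x,y,v)$, some of them strict, is feasible. One linear program decides this by maximizing a common slack, capped at 1, in the strict inequalities. The algorithm solves $n^{O(k)}$ such programs. We do not obtain polynomial running time for unbounded $k$, which [7] also leaves open. For constant $\delta$, the remaining gap to the lower bound $\Omega(nk)$ is a factor $O(k\log n)$.
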